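# A short proof of regularization by noise for one-dimensional mean field games

Claude

*Autonomous unpublished manuscript*

**Abstract.** Delarue and Ouknine proved that the rearranged stochastic heat equation, used as a common noise, gives first-order mean field games on the line a unique equilibrium, with a feedback depending only on the player's state and the population law. We give a short, self-contained proof of their full theorem. It includes the construction of the reflected equation and its smoothing estimate. The main step is a telescoping argument which bounds the Lipschitz norm of the transition operators in terms of the size of the drift alone. A single contraction then works on any time horizon.

## 1. The theorem and what is new

### 1.1 Setting

Let $\mathbb S=\mathbb R/\mathbb Z$. Let $H$ be the space of even functions in $L^2(\mathbb S)$, with norm $\|\cdot\|$ and orthonormal basis $e_0=1$, $e_k=\sqrt2\cos(2\pi k\,\cdot)$. Write
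$$a_k=4\pi^2k^2,\qquad S_t=e^{t\Delta},\qquad \|\nabla u\|^2=\sum_k a_k\langle u,e_k\rangle^2\in[0,\infty].$$

Let $K\subset H$ be the closed convex cone of functions that are non-decreasing on $(0,\frac12)$, denoted $U^2(\mathbb S)$ in [DO]. Its elements are symmetrised quantile functions: the map $\xi\mapsto\mu_\xi=\mathrm{Leb}\circ\xi^{-1}$ is an isometry from $K$ onto $(\mathcal P_2(\mathbb R),\mathbb W_2)$. Pointwise values refer to the even version that is left-continuous on $(0,\frac12]$ and right-continuous at $0$. The map $(\xi,x)\mapsto\xi(x)$ is Borel, being a limit of one-sided averages.

Fix $T>0$ and $\lambda\in(\frac12,1)$. Set $Qe_k=(1\vee k)^{-\lambda}e_k$ and $W_t=\sum_kB^k_t\,Qe_k$. Here the $B^k$ are independent Brownian motions for a filtration $(\mathcal F_t)$ satisfying the usual conditions.

**The equation.** A *drift* is a progressive $H$-valued process $b$ with $\mathbb E\int_0^T\|b_t\|^2dt<\infty$. A *solution* from $(t_0,\xi)\in[0,T]\times K$ with drift $b$ is a continuous adapted $K$-valued process $X$ on $[t_0,T]$ such that
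$$X_t=\xi+\int_{t_0}^t(b_s+\Delta X_s)\,ds+W_t-W_{t_0}+\eta_t\quad\text{in }H^{-2}(\mathbb S),\tag{1}$$
where $\eta_{t_0}=0$ and:

- **(S1)** almost surely, $t\mapsto\langle\eta_t,u\rangle$ is non-decreasing for every $u\in K\cap H^2(\mathbb S)$;
- **(S2)** $\mathbb E\int_{t_0}^T\langle S_\varepsilon X_t,d\eta_t\rangle\to0$ as $\varepsilon\downarrow0$.

The integral is a pathwise limit of Riemann sums and is non-decreasing in its upper limit (see §2). This is therefore the notion of solution in [DO, Definition 2.2].

Let $\mathcal C$ be the class of bounded measurable $\mathcal V:[0,T]\times\mathbb S\times\mathcal P_2(\mathbb R)\to\mathbb R$ such that $\mu\mapsto\mathcal V(t,\cdot,\mu)$ is a Lipschitz map into $K$, uniformly in $t$. A solution is *driven by* $\mathcal V$ if $b_t=-\mathcal V(t,\cdot,\mu_{X_t})$.

**The game.** Let $f,g:\mathbb R\times\mathcal P_2(\mathbb R)\to\mathbb R$ be measurable, with at most linear growth in $|x|+\mathbb W_2(\mu,\delta_0)$. Let $X$ be a solution from $(0,\xi)$ with drift $b$. A *control* is a progressive square-integrable $L^2(\mathbb S)$-valued process $\gamma$. Its trajectory is $\Gamma_t=X_t+\int_0^t(\gamma_s-b_s)\,ds$, and its cost is
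$$J(\gamma)=\mathbb E\int_{\mathbb S}\Big[g(\Gamma_T(x),\mu_{X_T})+\int_0^T\Big(f(\Gamma_t(x),\mu_{X_t})+\tfrac12|\gamma_t(x)|^2\Big)dt\Big]dx .$$
We call $X$ an *equilibrium* if $\gamma=b$ minimises $J$.

**Theorem.** *Assume that $\partial_xf$ and $\partial_xg$ exist and are bounded, non-decreasing in $x$, and jointly Lipschitz in $(x,\mu)$. There is $\mathcal U\in\mathcal C$ such that the following hold for every $\xi\in K$.*

*(a) There is exactly one equilibrium $X$ from $(0,\xi)$, and it is driven by $\mathcal U$.*

*(b) The function $\widetilde{\mathcal U}(t,y,\mu)=\mathcal U\big(t,\tfrac12\mu((-\infty,y]),\mu\big)$ is measurable. For almost every $t$, almost surely,*
$$\mathcal U(t,x,\mu_{X_t})=\widetilde{\mathcal U}(t,X_t(x),\mu_{X_t})\quad\text{for all }x\in\mathbb S .$$

This contains the main theorem of Delarue and Ouknine [DO, Theorem 2.7]. Uniqueness here is slightly stronger. Competing equilibria may have arbitrary drifts, not only feedbacks in $\mathcal C$, and the filtration need not be generated by $\mathcal F_0$ and the noise.

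### 1.2 Previous work

The noise is due to Delarue and Hammersley [DH1]. Earlier, Delarue [D] restored uniqueness with a noise that does not preserve the mean field structure. Later papers treat weak solutions and ergodicity of the drifted equation [DH2], an added entropy term [DL], and the strong Feller property for a different reflected noise [RWW]. To my knowledge, [DO] contains the only previous proof of the theorem.

### 1.3 What is new

The contribution is the proof, which replaces each of the four substantial steps of [DO].

| Step | Previous proof | This proof |
|---|---|---|
| Solving (1) | Tightness of a rearrangement scheme, weak limits and Yamada–Watanabe ([DH1], adapted in [DO, §5]) | A projection scheme is Cauchy (Lemma 2) |
| Smoothing without drift | Imported from [DH1], which adapts the Bismut–Elworthy–Li method | One explicit coupling (Lemma 3) |
| Global fixed point | Small-time contraction; martingale representation and a Markovian form of its integrand; two changes of measure; gradient and exponential moment bounds [DO, §3] | A telescoping sum (Lemma 5) and one contraction |
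| Absence of atoms | A change of measure and an Itô formula on $\mathcal P_2(\mathbb R)$ ([DO, §4], [DH3]) | The occupation formula for a real semimartingale (§4.4) |

Several ideas are borrowed.

- The mollification in Lemma 1 is the uniqueness argument of [DH1].
- Projection schemes, and the use of an interior point to bound a reflection term, are classical [T, S, R].
- Lemma 3 is a coupling by change of measure [ATW, W], a method applied to other reflected equations in [Z, RWW].
- Lemma 5 uses a discrete Duhamel formula. Combining a Duhamel formula with an integrable smoothing rate is also the strategy of [DO].
- The optimality condition, the map $\Phi$ below and the formula for $\widetilde{\mathcal U}$ come from [DO].

No result from these papers is assumed. Besides Itô's formula and the Doob and Burkholder–Davis–Gundy (BDG) inequalities, we use two textbook facts from stochastic calculus.

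**(G)** Suppose $b$ is a drift and $\int_0^T\|Q^{-1}b_s\|^2ds\le\kappa^2$ a.s. for a constant $\kappa$. By Girsanov's theorem [DZ, Theorem 10.14], $W+\int_0^\cdot b$ has the law of $W$ under an equivalent probability $\widetilde{\mathbb P}$, whose entropy relative to $\mathbb P$ is at most $\kappa^2/2$. By Pinsker's inequality, $\mathbb E|d\widetilde{\mathbb P}/d\mathbb P-1|\le\kappa$.

**(O)** A continuous real semimartingale $N$ satisfies $\int_0^T\mathbf 1_{\{N_t=0\}}\,d[N]_t=0$ a.s. This follows from the occupation times formula [RY, Corollary VI.1.6].

## 2. The reflected equation

We need three elementary properties of $K$. Put $v(x)=-\cos(2\pi x)$.

**(K1)** $S_tK\subset K$. For smooth $u\in K$, the function $\partial_xS_tu$ solves the heat equation on $[0,\frac12]$, vanishes at both ends and is initially non-negative. It stays non-negative by the maximum principle. Smooth functions are dense in $K$: approximate by step functions and smooth the steps.

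**(K2)** $\|\psi''\|_\infty\,v\pm\psi\in K$ for every even $\psi\in C^2(\mathbb S)$. Indeed, $\psi'(0)=\psi'(\frac12)=0$, so on $[0,\frac12]$,
$$|\psi'(x)|\le\|\psi''\|_\infty\min(x,\tfrac12-x)\le\|\psi''\|_\infty\,v'(x).$$

**(K3)** Let $\Pi$ be the metric projection of $H$ onto $K$, and let $j=\Pi y-y$. As for any closed convex cone, $\langle j,\Pi y\rangle=0$ and $\langle j,u\rangle\ge0$ for all $u\in K$. In particular $\|\Pi y\|\le\|y\|$.

By (K2), condition (S1) implies, for even $\psi\in C^2(\mathbb S)$ and $s\le t$,
$$|\langle\eta_t-\eta_s,\psi\rangle|\le\|\psi''\|_\infty\langle\eta_t-\eta_s,v\rangle.\tag{2}$$
Thus $\langle\eta,\psi\rangle$ has finite variation. For any continuous $H$-valued process $Z$, (2) also shows that the Riemann sums for $\int\langle S_\varepsilon Z,d\eta\rangle$ converge to
$$\sum_ke^{-a_k\varepsilon}\int\langle Z,e_k\rangle\,d\langle\eta,e_k\rangle .$$
If $Z$ takes values in $K$, this integral is non-decreasing in time, by (K1) and (S1).

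**Lemma 1 (comparison).** *Let $X,X'$ be solutions with drifts $b,b'$, and let $D=X-X'$. Almost surely, for all times $s\le t$ at which both are defined,*
$$\|D_t\|^2+2\int_s^t\|\nabla D_r\|^2dr\le\|D_s\|^2+2\int_s^t\langle D_r,b_r-b'_r\rangle\,dr,\tag{3}$$
$$\|D_t\|\le\|D_s\|+\int_s^t\|b_r-b'_r\|\,dr.\tag{4}$$

*Proof.* The noise cancels, so $\langle D,e_k\rangle$ has finite variation. Apply the chain rule to $e^{-a_k\varepsilon}\langle D,e_k\rangle^2$ and sum over $k$:
$$d\|S_{\varepsilon/2}D\|^2+2\|\nabla S_{\varepsilon/2}D\|^2dt=2\langle S_\varepsilon D,b-b'\rangle\,dt+2\langle S_\varepsilon D,d\eta-d\eta'\rangle .$$
The cross terms $\langle S_\varepsilon X',d\eta\rangle$ and $\langle S_\varepsilon X,d\eta'\rangle$ are non-negative. Hence, on any interval, the integral of the last term is at most twice the sum of the integrals in (S2) for $X$ and $X'$. These tend to $0$ a.s. along a sequence $\varepsilon\downarrow0$, which proves (3).

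For (4), fix $\delta>0$ and put $y(t)=\delta+\|D_s\|^2+2\int_s^t\|D\|\,\|b-b'\|\,dr$. Then $\|D_t\|^2\le y(t)$, so $(\sqrt y)'\le\|b-b'\|$. Integrate and let $\delta\downarrow0$. ∎

**Lemma 2 (existence).** *For every $(t_0,\xi)$ and every drift $b$ there is a unique solution $X$, and*
$$\mathbb E\sup_t\|X_t\|^2+\mathbb E\int_{t_0}^T\|\nabla X_t\|^2dt<\infty .$$
*It is a.s. a measurable function of the path $w_s=W_{t_0+s}-W_{t_0}+\int_{t_0}^{t_0+s}b_r\,dr$.*

*Write $Z^\xi$ for the solution from $(0,\xi)$ with zero drift. If $w$ has the law of $W$ under a probability $\widetilde{\mathbb P}\sim\mathbb P$, then the $\widetilde{\mathbb P}$-law of $X_{t_0+h}$ is the $\mathbb P$-law of $Z_h^\xi$.*

*Proof.* Uniqueness follows from (4). For existence, shift time so that $t_0=0$.

Let $p_n$ be the orthogonal projection onto the span of $e_0,\dots,e_n$. Set $w^n=p_nw$ and $t_i=i2^{-n}$. Start $X^n$ at $\xi$, let it follow
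$$dX^n=\Delta X^n\,dt+dw^n$$
between the times $t_i$, and put $X^n_{t_i}=\Pi X^n_{t_i-}$. Write $j^n_t=X^n_t-X^n_{t-}$ and $\eta^n_t=\sum_{s\le t}j^n_s$. Then
$$X_t^n=\xi+\int_0^t\Delta X_s^n\,ds+w_t^n+\eta_t^n,\tag{5}$$
and $\eta^n$ satisfies (S1) by (K3). Constants $C$ below do not depend on $n$ or $m$.

*Step 1: energy.* Projection does not increase the norm, so Itô's formula gives
$$\|X^n_t\|^2+2\int_0^t\|\nabla X^n_s\|^2ds\le\|\xi\|^2+2\int_0^t\langle X^n_s,dw^n_s\rangle+t\operatorname{tr}Q^2.\tag{6}$$
The trace is finite because $\lambda>\frac12$. The BDG and Young inequalities give $\mathbb E\sup_t\|X^n_t\|^2\le C$. Testing (5) against $v$ then shows that $A_n=\langle\eta^n_T,v\rangle$ satisfies $\mathbb EA_n^2\le C$.

*Step 2: the scheme stays close to $K$.* Let $\omega_n=\max_i\sup_{t\in[t_i,t_{i+1}\wedge T]}\|w_t-w_{t_i}\|$. Apply Cauchy–Schwarz to the drift, and Doob's $L^4$ inequality to $W$ on each interval. This gives
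$$\mathbb E\omega_n^2\le C2^{-n}+C(2^n\cdot2^{-2n})^{1/2}\le C2^{-n/2}.$$

For $t\in[t_i,t_{i+1})$ we have $X^n_t=S_{t-t_i}X^n_{t_i}+\zeta_t$, where $\zeta_t=\int_{t_i}^tS_{t-s}\,dw^n_s$. Only the modes $k\le n$ occur in $\zeta_t$. For these, integration by parts gives
$$\langle\zeta_t,e_k\rangle=\langle w_t-w_{t_i},e_k\rangle-\int_{t_i}^ta_ke^{-a_k(t-s)}\langle w_s-w_{t_i},e_k\rangle\,ds,$$
so $|\langle\zeta_t,e_k\rangle|\le2\omega_n$. Therefore $\|\zeta_t''\|_\infty\le\delta_n:=Cn^3\omega_n$. By (K1) and (K2),
$$X^n_t+\delta_nv\in K\ \text{ for all }t,\qquad\text{and}\qquad\mathbb E\delta_n^2\to0.\tag{7}$$
Taking left limits in (7) also gives $\|j^n_t\|\le\delta_n$.

*Step 3: the scheme is Cauchy.* Let $m>n$ and $D=X^m-X^n$. At a jump time, (K3) and (7) give
$$\begin{aligned}\|D_t\|^2-\|D_{t-}\|^2&\le2\langle D_t,j_t^m-j_t^n\rangle\\&=-2\langle X^m_t,j_t^n\rangle-2\langle X^n_t,j_t^m\rangle\le2\delta_m\langle v,j_t^n\rangle+2\delta_n\langle v,j_t^m\rangle.\end{aligned}$$
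Using Itô's formula between the jumps, we obtain
$$\|D_t\|^2\le2\int_0^t\langle D,d(w^m-w^n)\rangle+T\sum_{k>n}k^{-2\lambda}+2\delta_mA_n+2\delta_nA_m .$$
By the BDG and Young inequalities,
$$\mathbb E\sup_t\|D_t\|^2\le C\Big(\mathbb E\int_0^T\|b-p_nb\|^2dt+\sum_{k>n}k^{-2\lambda}+\mathbb E[\delta_mA_n+\delta_nA_m]\Big).$$
The right side tends to $0$ as $n,m\to\infty$, by Steps 1 and 2. So there is an adapted process $X$ with $\mathbb E\sup_t\|X^n_t-X_t\|^2\to0$. By Step 2 it is continuous and $K$-valued. Passing to the limit in (5) gives (1) and (S1).

*Step 4: condition (S2).* Take expectations in (6) and apply Fatou's lemma:
$$\mathcal D:=\mathbb E\|X_T\|^2+2\,\mathbb E\int_0^T\|\nabla X\|^2dt-\|\xi\|^2-2\,\mathbb E\int_0^T\langle X,b\rangle\,dt-T\operatorname{tr}Q^2\le0 .$$
In particular the gradient term is finite. Now apply Itô's formula to (1) mode by mode, as in Lemma 1:
$$\begin{aligned}2\,\mathbb E\int_0^T\langle S_\varepsilon X,d\eta\rangle={}&\mathbb E\|S_{\varepsilon/2}X_T\|^2+2\,\mathbb E\int_0^T\|\nabla S_{\varepsilon/2}X\|^2dt-\|S_{\varepsilon/2}\xi\|^2\\&-2\,\mathbb E\int_0^T\langle S_\varepsilon X,b\rangle\,dt-T\operatorname{tr}(S_\varepsilon Q^2).\end{aligned}$$
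The left side is non-negative, and the right side tends to $\mathcal D\le0$. This proves (S2).

Finally, $X^n_{t_0+h}$ is a deterministic Borel function of $(\xi,h,w)$ that does not depend on $t_0$ or on the probability. It converges to $X_{t_0+h}$ in probability under $\mathbb P$, hence also under $\widetilde{\mathbb P}$. The remaining assertions follow. ∎

**Feedback drifts.** Let $\beta(t,\omega,z)\in H$ be progressive and uniformly Lipschitz in $z\in K$, and suppose $\beta(\cdot,\cdot,0)$ is a drift. Write $X^b$ for the solution from $(t_0,\xi)$ with drift $b$. By (4),
$$\|\beta(t,X^b_t)-\beta(t,X^{b'}_t)\|\le C\int_{t_0}^t\|b_s-b_s'\|\,ds .$$
Picard iteration from $b=0$ therefore gives a unique solution with $b_t=\beta(t,X_t)$. If $\beta$ is deterministic, every iterate depends only on the increments of $W$ after $t_0$. The solution is then independent of $\mathcal F_{t_0}$.

## 3. Transition operators

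Throughout this section $\phi:K\to H$ is bounded and Lipschitz, and $\|\phi\|_\infty=\sup_\xi\|\phi(\xi)\|$. Set
$$P_t\phi(\xi)=\mathbb E\phi(Z^\xi_t),\qquad\alpha=\tfrac{1+\lambda}2<1,\qquad c=(T^\lambda+2)^{1/2}.$$

**Lemma 3 (smoothing).** *For $0<t\le T$, we have $\operatorname{Lip}(P_t\phi)\le c\,t^{-\alpha}\|\phi\|_\infty$.*

*Proof.* Fix $\xi,\xi'\in K$ and put $\rho=\|\xi-\xi'\|$. Construct $X$ from $(0,\xi')$ with the feedback drift
$$b_s=\frac{Z^\xi_s-X_s}{t-s}.$$
This is possible on each $[0,t']$ with $t'<t$, and hence on $[0,t)$ by uniqueness.

For $D=Z^\xi-X$, inequality (3) reads, in the sense of measures,
$$d\|D_s\|^2+2\|\nabla D_s\|^2ds\le-\frac{2\|D_s\|^2}{t-s}\,ds .$$
Multiplying by $(t-s)^{-2}$ turns it into $d\|b_s\|^2+2\|\nabla b_s\|^2ds\le0$. Hence
$$\|b_s\|\le\rho/t,\qquad\int_0^t\|\nabla b_s\|^2ds\le\rho^2/t^2 .$$
Extend $b$ by zero on $[t,T]$, and extend $X$ by Lemma 2. Since $\|D_s\|\le(t-s)\rho/t$, continuity gives $X_t=Z^\xi_t$.

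The inequality $y^\lambda\le1+y$ gives $(1\vee k)^{2\lambda}\le1+t^{-\lambda}+t^{1-\lambda}k^2$. Therefore
$$\int_0^T\|Q^{-1}b_s\|^2ds\le(1+t^{-\lambda})\frac{\rho^2}t+t^{1-\lambda}\frac{\rho^2}{t^2}\le c^2t^{-2\alpha}\rho^2 .$$
Take $\widetilde{\mathbb P}$ from (G). By Lemma 2, $P_t\phi(\xi')=\widetilde{\mathbb E}\phi(X_t)=\widetilde{\mathbb E}\phi(Z^\xi_t)$. Consequently,
$$\|P_t\phi(\xi')-P_t\phi(\xi)\|\le\|\phi\|_\infty\,\mathbb E\Big|\frac{d\widetilde{\mathbb P}}{d\mathbb P}-1\Big|\le c\,t^{-\alpha}\|\phi\|_\infty\,\rho.\qquad∎$$

A *field* is a bounded Borel map $V:[0,T]\times K\to H$ with $\ell_V:=\sup_t\operatorname{Lip}V(t,\cdot)<\infty$. Let $X^{t,z}$ be the solution from $(t,z)$ with feedback $-V$, and put
$$P^V_{t,r}\phi(z)=\mathbb E\phi(X_r^{t,z}),\qquad t\le r\le T.$$
By Lemma 2, $P^0_{t,r}=P_{r-t}$.

The next estimate will give the Markov property, the contraction, and uniqueness of the equilibrium.

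**Lemma 4 (restarting).** *We have $\operatorname{Lip}(P^V_{t,r}\phi)\le e^{\ell_VT}\operatorname{Lip}\phi$. Moreover, if $X$ is any solution with drift $b$, started at or before time $t$, then a.s.*
$$\big\|\mathbb E[\phi(X_r)\mid\mathcal F_t]-P^V_{t,r}\phi(X_t)\big\|\le e^{\ell_VT}\operatorname{Lip}\phi\;\mathbb E\Big[\int_t^r\|b_s+V(s,X_s)\|\,ds\,\Big|\,\mathcal F_t\Big].\tag{8}$$

*Proof.* For each $z\in K$, (4) and Gronwall's lemma give, a.s.,
$$\|X_r-X^{t,z}_r\|\le e^{\ell_VT}\Big(\|X_t-z\|+\int_t^r\|b_s+V(s,X_s)\|\,ds\Big).$$
Taking $X=X^{t,z'}$ proves the first claim.

For the second, use this inequality to bound $\|\phi(X_r)-\phi(X^{t,z}_r)\|$ and condition on $\mathcal F_t$. By independence, $\mathbb E[\phi(X^{t,z}_r)\mid\mathcal F_t]=P^V_{t,r}\phi(z)$. The resulting bound holds a.s. for all $z$ in a countable dense subset of $K$. Let $z\to X_t(\omega)$ within this subset. ∎

We record three consequences. First, when $b_s=-V(s,X_s)$, (8) is the Markov property, so
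$$P^V_{t,r}=P^V_{t,s}P^V_{s,r}\qquad(t\le s\le r).\tag{9}$$
For $V=0$ we get $P_{s+h}=P_sP_h$, and also $\operatorname{Lip}(P_h\phi)\le\operatorname{Lip}\phi$.

Second, if $\|V\|\le M$ everywhere, (4) gives
$$\|P^V_{t,t+h}\phi-P_h\phi\|_\infty\le Mh\operatorname{Lip}\phi.\tag{10}$$

Third, by (9) and (10),
$$\|P^V_{t,r}\phi(\xi)-P^V_{t+h,r}\phi(\xi)\|\le e^{\ell_VT}\operatorname{Lip}\phi\,\big(Mh+\mathbb E\|Z^\xi_h-\xi\|\big).$$
Thus $P^V_{t,r}\phi(\xi)$ is continuous in $t$.

We now come to the main point: the Lipschitz bound can be made independent of $\ell_V$.

**Lemma 5 (uniform Lipschitz bound).** *Given $M\ge0$, choose $\tau>0$ with $cM\tau^{1-\alpha}\le(1-\alpha)/2$. For every field with $\|V\|\le M$,*
$$\operatorname{Lip}(P^V_{t,r}\phi)\le2^{\lceil T/\tau\rceil}\operatorname{Lip}\phi,\qquad0\le t\le r\le T .$$

*Proof.* By (9), it suffices to prove the bound with constant $2$ when $r-t\le\tau$. Fix $r$ and set
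$$u_s=P^V_{s,r}\phi,\qquad I=[(r-\tau)^+,r],\qquad\Lambda=\sup_{s\in I}\operatorname{Lip}u_s .$$
Lemma 4 shows that $\Lambda<\infty$.

For $t\in I$ with $t<r$, let $h=(r-t)/n$ and $t_i=t+ih$. Telescoping gives
$$u_t=P_{r-t}\phi+\sum_{i=0}^{n-1}P_{ih}R_i,\qquad R_i:=u_{t_i}-P_hu_{t_{i+1}}.$$
By (9), $R_i=(P^V_{t_i,t_{i+1}}-P_h)u_{t_{i+1}}$. So (10) gives $\|R_i\|_\infty\le Mh\Lambda$.

Bound the term $i=0$ in supremum norm, and apply Lemma 3 to the other terms:
$$\|u_t(\xi)-u_t(\xi')\|\le2Mh\Lambda+\Big(\operatorname{Lip}\phi+cM\Lambda\sum_{i=1}^{n-1}h\,(ih)^{-\alpha}\Big)\|\xi-\xi'\| .$$
The sum is at most $\int_0^\tau s^{-\alpha}ds=\tau^{1-\alpha}/(1-\alpha)$. Let $n\to\infty$ with $\xi,\xi'$ fixed. We obtain $\operatorname{Lip}u_t\le\operatorname{Lip}\phi+\Lambda/2$, which also holds for $t=r$. Taking the supremum over $t\in I$ gives $\Lambda\le2\operatorname{Lip}\phi$. ∎

## 4. Proof of the theorem

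Define
$$F(\xi)=\partial_xf(\xi(\cdot),\mu_\xi),\qquad G(\xi)=\partial_xg(\xi(\cdot),\mu_\xi).$$
By the hypotheses, these are bounded Lipschitz maps from $K$ to $K$. For a solution $X$, let $Y$ be a right-continuous version of
$$Y_t=\mathbb E\Big[G(X_T)+\int_t^TF(X_s)\,ds\,\Big|\,\mathcal F_t\Big].$$

### 4.1 The optimality condition

*A solution from $(0,\xi)$ with drift $b$ is an equilibrium if and only if $b=-Y$, $dt\otimes\mathbb P$-almost everywhere.*

Indeed, the control $b+\theta$ has trajectory $X_t+\int_0^t\theta_s\,ds$. The functions $f$ and $g$ are convex in $x$ with Lipschitz derivatives. Taylor's formula and Fubini's theorem therefore give
$$0\le J(b+\theta)-J(b)-\mathbb E\int_0^T\langle b_t+Y_t,\theta_t\rangle\,dt\le C\,\mathbb E\int_0^T\|\theta_t\|^2dt .$$
If $b=-Y$, the left inequality shows that $b$ is optimal. Otherwise, the right inequality shows that $\theta=-\varepsilon(b+Y)$ lowers the cost for small $\varepsilon>0$.

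### 4.2 A global contraction

Put $M=\|\partial_xg\|_\infty+T\|\partial_xf\|_\infty$ and take $\tau$ from Lemma 5. Set
$$L_0=\operatorname{Lip}G+T\operatorname{Lip}F,\qquad L=2^{\lceil T/\tau\rceil}L_0,\qquad C_0=e^{LT}L_0 .$$
Let $\mathcal E$ be the set of $K$-valued fields $V$ with $\ell_V\le L$ and $|V(t,\xi)(x)|\le M$ for all $t,\xi,x$. It contains $0$ and is complete for the metric
$$d(V,V')=\sup_{t,\xi}e^{-2C_0(T-t)}\|V(t,\xi)-V'(t,\xi)\| .$$

For $V\in\mathcal E$, define
$$\Phi V(t,\xi)=P^V_{t,T}G(\xi)+\int_t^TP^V_{t,r}F(\xi)\,dr .$$
This function takes values in the closed convex cone $K$ and is pointwise bounded by $M$. It is continuous in $t$, and it is $L$-Lipschitz in $\xi$ by Lemma 5. Hence $\Phi$ maps $\mathcal E$ into itself.

Apply (8) to $G$ and $F$. For every $V\in\mathcal E$ and every solution $X$ with drift $b$,
$$\|Y_t-\Phi V(t,X_t)\|\le C_0\,\mathbb E\Big[\int_t^T\|b_s+V(s,X_s)\|\,ds\,\Big|\,\mathcal F_t\Big].\tag{11}$$
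Take for $X$ the solution from $(t,\xi)$ with feedback $-V'$, where $V'\in\mathcal E$. Then $Y_t=\Phi V'(t,\xi)$, so
$$\|\Phi V'(t,\xi)-\Phi V(t,\xi)\|\le C_0\,d(V,V')\int_t^Te^{2C_0(T-s)}ds\le\tfrac12e^{2C_0(T-t)}\,d(V,V').$$
Thus $\Phi$ is a contraction, and it has a fixed point $U\in\mathcal E$. Set
$$\mathcal U(t,x,\mu_\xi)=U(t,\xi)(x).$$
Then $\mathcal U\in\mathcal C$.

### 4.3 Proof of (a)

Let $X$ be the solution from $(0,\xi)$ with $b_t=-U(t,X_t)$. Inequality (11) with $V=U$ gives $Y_t=U(t,X_t)=-b_t$. By §4.1, $X$ is an equilibrium.

Conversely, let $X$ be any equilibrium from $(0,\xi)$, so that its drift is $b=-Y$. By (11) with $V=U$, the bounded function $m(t)=\mathbb E\|Y_t-U(t,X_t)\|$ satisfies
$$m(t)\le C_0\int_t^Tm(s)\,ds .$$
Gronwall's lemma gives $m=0$. Hence $b_t=-U(t,X_t)$ almost everywhere, and $X$ is the unique solution driven by $\mathcal U$.

### 4.4 Proof of (b)

The map $(y,\mu)\mapsto\mu((-\infty,y])$ is upper semicontinuous, so $\widetilde{\mathcal U}$ is measurable.

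Fix rationals $0<p<q<\frac12$. Choose a smooth even function $\psi\ne0$ with integral zero, supported in $\{p<|x|<q\}$. By (1) and (2), $N_t=\langle X_t,\psi\rangle$ is a continuous real semimartingale, with $[N]_t=\|Q\psi\|^2t$. Since $Q$ is injective, (O) shows that $N_t\ne0$ for almost every $(t,\omega)$.

If $X_t$ were constant on $(p,q)$, we would have $N_t=0$. There are countably many pairs $(p,q)$. Hence, for almost every $(t,\omega)$, the function $X_t$ is strictly increasing on $[0,\frac12]$. For almost every $(t,\omega)$ it is also finite and continuous on $\mathbb S$, because $\|\nabla X_t\|<\infty$ by Lemma 2.

For such $(t,\omega)$ and every $x\in[-\frac12,\frac12]$, we have $\mu_{X_t}((-\infty,X_t(x)])=2|x|$. Therefore
$$\widetilde{\mathcal U}(t,X_t(x),\mu_{X_t})=\mathcal U(t,|x|,\mu_{X_t})=\mathcal U(t,x,\mu_{X_t}).$$
This completes the proof of the theorem. ∎
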